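\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\Sph}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\ida}{\mathfrak a}
\newcommand{\bs}{\mathbf s}
\newcommand{\Lh}{\widehat L}
\newcommand{\Jh}{\widehat J}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{\operatorname{Hnil}}
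\newcommand{\hw}{\operatorname{Hnil}^{w}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\nilh}{\operatorname{nil}_{h}}
\newcommand{\tr}{\operatorname{tr}}

\title[Homology nilpotency of products]{Homology nilpotency can drop by any amount under a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $Y$ be a simply connected finite complex that is not rationally
contractible, and let $\delta\geq0$ be an integer. We construct a simply
connected, rationally elliptic, closed smooth manifold $M$ with
$\hn(M)=\cat_0(M)+\delta$ and $\hn(M\times Y)=\cat_0(M\times Y)$.
The product therefore has the least homology nilpotency allowed by
rational category. In particular, for each $k\geq2$, the difference
$\hn(M\times S^k)-\hn(M)$ takes every integer value at most one.
This extends Parent's example, in which $Y=S^2$ and $\delta=1$, and
answers his questions on the dimension of the sphere, on monotonicity,
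and on the size of the additivity deficit. The proof rests on a
differential module in which two cocycles lie in no acyclic submodule,
although they do after tensoring with a model of $Y$. Adjoining roots of
closed generators turns this into an arbitrarily large difference of word
lengths, and a further root, of a top class, determines the invariants
exactly.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
The Lusternik--Schnirelmann category of a product is at most the sum of
the categories of the factors, with the normalization $\cat(*)=0$. Ganea
asked whether a sphere factor always raises the category of a finite
complex by one \cite{Ganea}, and Iwase showed that it need not
\cite{Iwase}. For the rational category $\cat_0$ the answer is positive,
by work of Jessup \cite{Jessup} and Hess \cite{Hess}. More generally,
Félix, Halperin, and Lemaire proved that
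\begin{equation}\label{eq:cat-product}
 \cat_0(X\times Y)=\cat_0(X)+\cat_0(Y)
\end{equation}
for simply connected spaces of finite rational type \cite[Theorem~1]{FHL}.

We study the same question for an invariant defined by quotients of the
minimal model. Let $\M=(\Lambda V,d)$ be a simply connected minimal
Sullivan algebra, and let $\m_\M=\Lambda^{\geq1}V$. Its \emph{homology
nilpotency} is
\[
 \hn(\M)=\inf\{n:\m_\M^{n+1}\text{ is contained in an acyclic
 differential ideal of }\M\}.
\]
Ideals are assumed graded by cohomological degree only. For a space $X$
with minimal model $\M_X$, we put $\hn(X)=\hn(\M_X)$. The notion is due to
Carrasquel-Vera, who used it to bound rational sectional category
\cite[Definition~20 and Proposition~21]{Carrasquel}. It satisfies
\begin{equation}\label{eq:comparison}
 \cat_0(X)\leq\nilh(X)\leq\hn(X),
\end{equation}
where $\nilh(X)$ is the least nilpotency length of an arbitrary
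commutative model of $X$. Cornea identified $\nilh$ with rational strong
category \cite{Cornea}, and the first inequality is an equality for
Poincaré duality spaces \cite{CFL}. For those spaces,
$\hn(X)-\cat_0(X)$ is the \emph{quotient defect} of \cite{ParentSphere}.

A tensor product of quasi-isomorphic quotients is again such a quotient.
Together with \eqref{eq:cat-product} and \eqref{eq:comparison}, this gives
\begin{equation}\label{eq:range}
 \cat_0(X)+\cat_0(Y)\leq\hn(X\times Y)\leq\hn(X)+\hn(Y).
\end{equation}
Parent proved that the second inequality can be strict
\cite[Theorem~1.1]{ParentSphere}. He constructed a rationally elliptic
closed $53$-manifold $M$ with $\cat_0(M)=10$ and
$\hn(M\times S^2)=\hn(M)=11$. Earlier, he had shown that a wedge with
rational spheres can lower homology nilpotency to rational category
\cite[Theorem~1.2]{ParentMemoir}. The last section of \cite{ParentSphere}
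poses three questions that we address here. For which $k$ can
$\hn(X\times S^k)=\hn(X)$ hold with $X$ elliptic and noncontractible?
Is $\hn(X\times Y)$ always at least $\max\{\hn(X),\hn(Y)\}$? How large can
the \emph{additivity deficit} $\hn(X)+\hn(Y)-\hn(X\times Y)$ be, for
elliptic spaces or for closed manifolds?

We show that the lower bound in \eqref{eq:range} is attained for every
second factor and every prescribed defect of the first.

\begin{theorem}\label{thm:main}
Let $Y$ be a simply connected space whose reduced rational cohomology is
finite-dimensional and nonzero, and let $\delta\geq0$ be an integer. There
is a simply connected, rationally elliptic, closed smooth manifold $M$ such
that
\[
 \hn(M)=\cat_0(M)+\delta,\qquad
 \hn(M\times Y)=\cat_0(M\times Y)=\cat_0(M)+\cat_0(Y).
\]
One can choose $M$ with arbitrarily high rational connectivity, with zero
rational Pontryagin classes, and with $\dim_\Q\bigl(\pi_*(M)\otimes\Q\bigr)$
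bounded by a constant that depends only on $Y$.
\end{theorem}

The additivity deficit of this pair is $\delta+\hn(Y)-\cat_0(Y)$, the
largest value that \eqref{eq:range} permits. Since
$\hn(S^k)=\cat_0(S^k)=1$, the choice $\delta=1-j$ gives the following
statement.

\begin{corollary}\label{cor:spheres}
Let $k\geq2$ and $j$ be integers. There is a simply connected, rationally
elliptic, closed smooth manifold $M$ with $\hn(M\times S^k)=\hn(M)+j$ if
and only if $j\leq1$.
\end{corollary}

Thus $\hn(M\times S^k)=\hn(M)$ occurs for every $k\geq2$, odd or even.
Homology nilpotency is not monotone under products, and the deficit is
unbounded even for products of elliptic manifolds with a fixed sphere.
The dependence of $M$ on $Y$ cannot be removed
(Proposition~\ref{prop:connected}).

\subsection{Outline of the construction}
An acyclic submodule that contains a cocycle must contain a primitive of
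it, and hence all multiples of that primitive. New cocycles appear among
these multiples, and the argument repeats. If it necessarily reaches a
nonexact cocycle, the acyclic submodule cannot exist. A contractible
summand in the right degree can interrupt the process, because it offers
another choice of primitive. Both effects are present in
\cite{ParentSphere}, where one primitive is corrected by a boundary built
from the relation $dv=u^2$ in the model of $S^2$.

An odd sphere has no such relation, so we use a different correction. Let
$B$ be a finite-dimensional model of $Y$, and let $e$ be an element of top
degree in $B$. We construct a module $\Lh$ over an elliptic algebra $\OO$,
and two cocycles $ft$ and $y_0t$ in $\Lh$, whose obstruction has two
stages. Their primitives first force a new family of exact cocycles into
any acyclic submodule. A long Koszul complex then leads from this family
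to a nonexact cocycle. The module contains contractible summands, but in
degrees where they affect neither stage. After tensoring with $B$,
multiplication by $e$ moves some of these summands to the degrees of the
first stage. The second stage then arises only in the part with
coefficients in $B^+$, where the remaining summands remove it.

We next place $\Lh$ inside an elliptic minimal algebra, and replace $f$,
$y_0$, and $t$ by high powers of new generators. This makes the decrease
of homology nilpotency as large as we wish, but does not determine it.
Finally we adjoin a root of a top class. Its order is chosen so that the
longest surviving words in the product have the length of a nonzero cup
product.

Section~\ref{sec:prelim} collects the tools on weights and acyclic
submodules, and Section~\ref{sec:extension} constructs elliptic algebras
containing a prescribed module. Section~\ref{sec:module} defines the module
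and treats its product with $B$; Section~\ref{sec:obstruction} proves the
obstruction. Section~\ref{sec:drop} obtains a large decrease, and
Section~\ref{sec:exact} proves Theorem~\ref{thm:main}.
Section~\ref{sec:consequences} contains consequences and questions.

\section{Weighted models and acyclic submodules}\label{sec:prelim}
The ground field is $\Q$, and cdga means commutative differential graded
algebra. Ideals and modules are differential graded unless we say
otherwise. We refer to \cite{FHT} for Sullivan models. The \emph{length} of
a monomial is its number of factors, and $\m_R$ is the augmentation ideal
of $R$.

\subsection{Weights and regrading}
It is convenient to postpone the choice of cohomological degrees until the
end of the construction.

\begin{definition}
A \emph{weighted minimal algebra} is a finitely generated free
graded-commutative algebra $\M=(\Lambda V,d)$ with decomposable
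differential, graded by $\Z\times\Gamma$, where $\Gamma$ is a
finite-dimensional rational vector space. A homogeneous element $\alpha$
has a \emph{degree} $|\alpha|\in\Z$, which determines signs, and a
\emph{weight} $[\alpha]\in\Gamma$. The differential has degree one and
weight zero. The data include a linear form on $\Gamma$, the
\emph{height}, whose value $\|\alpha\|$ on $[\alpha]$ is positive for
every generator $\alpha$. Degrees of generators may be zero or negative.
We call $\M$ \emph{elliptic} if $H(\M)$ is finite-dimensional.
\end{definition}

Over a weighted algebra, all ideals, submodules, and chosen elements are
homogeneous for both gradings. Acyclicity can then be checked one weight
at a time. For a module $P$, let $P_{>\nu}$ be the submodule spanned by
the elements of height greater than $\nu$. If $H(P)$ lies in heights at
most $\nu$, then $J+P_{>\nu}$ is acyclic for every acyclic submodule $J$.

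Let $B$ be a finite-dimensional, nonnegatively graded cdga with $B^0=\Q$,
placed in weight zero. Define $\hw(\M;B)$ to be the least $n$ such that
$\m_{\M\otimes B}^{n+1}$ lies in an acyclic ideal of $\M\otimes B$ with no
nonzero element of weight zero. Put $\hw(\M)=\hw(\M;\Q)$. These numbers
are finite when $\M$ is elliptic, as one sees from the ideals
$\M_{>\nu}\otimes B$.

A \emph{regrading} is a linear form $\lambda$ on $\Gamma$ such that, for
every generator $\alpha$, the number $\lambda([\alpha])$ is an even integer
and $|\alpha|+\lambda([\alpha])\geq2$. With these new degrees, $\M$ becomes
an ordinary simply connected minimal Sullivan algebra $\M^\lambda$. Its
product and differential are unchanged.

\begin{lemma}\label{lem:regrade}
Let $\M$ be an elliptic weighted minimal algebra. There are regradings
$\lambda$, with all generators of arbitrarily high degree, such that
$\hn(\M^\lambda)=\hw(\M)$. For every regrading and every surjective
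quasi-isomorphism $\M_Y\to B$, one has
$\hn(\M^\lambda\otimes\M_Y)\leq\hw(\M;B)$.
\end{lemma}
\begin{proof}
A weighted acyclic ideal of $\M\otimes B$ is a graded acyclic ideal of
$\M^\lambda\otimes B$, and its preimage in $\M^\lambda\otimes\M_Y$ is
acyclic. This proves the last assertion, and also
$\hn(\M^\lambda)\leq\hw(\M)$.

Put $h=\hw(\M)$. Choose a rational linear form, close to the height, that
is positive on the weights of the generators and injective on the finite
set of weights of monomials of length at most $h$. Let $\lambda$ be a
large and sufficiently divisible multiple of this form. Then each degree
of $\M^\lambda/\m_\M^{h+1}$ contains at most one weight. Every graded
ideal of $\M^\lambda$ containing $\m_\M^{h+1}$ is therefore weighted,
which gives $\hn(\M^\lambda)\geq h$.
\end{proof}

\subsection{Cones and Koszul complexes}
For a cdga $R$, weighted or not, and a symbol $\zeta$, the \emph{cone}
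$C(\zeta)=R\zeta\oplus R\,d\zeta$ is the free acyclic module on $\zeta$.
The following lemma is our source of acyclic submodules.

\begin{lemma}\label{lem:cone}
Let $\ida\subset R$ be an ideal. Let $\K$ be an $R$-module that is free as
a graded module on a cocycle $1$ and elements $\xi_i$, and let
$\eps:\K\to R/\ida$ be a quasi-isomorphism with $\eps(1)=1$. Suppose that
$\psi:\K\to P$ is an $R$-linear chain map of even degree, and that
$\phi=\psi(1)$ has zero annihilator. Put $Z=\bigoplus_iC(\zeta_i)$, where
\[
 |\zeta_i|=|\phi|+|\xi_i|-1,\qquad[\zeta_i]=[\phi]+[\xi_i].
\]
Then there is an acyclic submodule $J\subset P\oplus Z$ with
\[
 J\cap P=\ida\phi,\qquad J\subset\psi(\ker\eps)\oplus Z.
\]
If $\eps(\xi_i)=0$ and $d\xi_i\in R\cdot1$, then $\psi(\xi_i)+d\zeta_i\in J$.
\end{lemma}
\begin{proof}
Let $\Delta:\K\to Z$ be the $R$-linear map of odd degree with
$\Delta(1)=0$ and $\Delta(\xi_i)=\zeta_i$. Then
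$\psi'=\psi+d\Delta+\Delta d$ is an $R$-linear chain map with
$\psi'(1)=\phi$. The coefficient of $d\zeta_i$ in
$\psi'(\alpha\cdot1+\sum_i\alpha_i\xi_i)$ is $\alpha_i$. Hence $\psi'$ is
injective, and only multiples of $1$ are mapped into $P$. The kernel of
$\eps$ is acyclic and meets $R\cdot1$ in $\ida$. The submodule
$J=\psi'(\ker\eps)$ has all the stated properties.
\end{proof}

Let $y_1,\dots,y_r$ be closed even generators of a weighted minimal algebra
$R$. Their Koszul complex is
$\K(y_1,\dots,y_r)=R\otimes\Lambda(\xi_1,\dots,\xi_r)$, with $d\xi_j=y_j$.
If a module $P$ is free as a graded module, then the $y_j$ form a regular
sequence on it, so
\begin{equation}\label{eq:koszul}
 P\otimes\Lambda(\xi_1,\dots,\xi_r)\longrightarrow P/(y_1,\dots,y_r)P,
 \qquad\xi_j\longmapsto0,
\end{equation}
is a quasi-isomorphism. We write $\int\Theta\in P$ for the coefficient of
$\xi_1\cdots\xi_r$ in an element $\Theta$ of the left side, with
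coefficients written on the left. The map $\int$ is an $R$-linear chain
map, because the Koszul differential lowers the number of letters $\xi_j$.

\subsection{A finite model of the second factor}
We use the Félix--Halperin description of category
\cite[Theorem~4.7]{FH}, \cite[Section~29]{FHT}. Let
$\M_Y\to\M_Y\otimes\Lambda W\xrightarrow{\simeq}\M_Y/\m_{\M_Y}^{c+1}$ be a
relative minimal model of the projection. Then $\cat_0(Y)\leq c$ if and
only if the inclusion of $\M_Y$ in $\M_Y\otimes\Lambda W$ has a cdga
retraction.

\begin{lemma}\label{lem:Y}
Let $Y$ be as in Theorem~\ref{thm:main}, and put $c=\cat_0(Y)$. There are
a surjective quasi-isomorphism $\M_Y\to B$ with $B$ finite-dimensional, a
finite sum $Z_Y$ of cones over $B$, and an acyclic submodule of
$B\oplus Z_Y$ that contains $(B^+)^{c+1}$.
\end{lemma}
\begin{proof}
Let $n$ be the top degree of $H^*(Y;\Q)$. For an $\M_Y$-module $P$ with
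$H^{>j}(P)=0$, let $\tr_jP$ be the sum of $P^{>j}$ and a complement of the
cocycles in $P^j$. This is an acyclic submodule.

Apply Lemma~\ref{lem:cone} with $\K=\M_Y\otimes\Lambda W$ and with the
retraction as $\psi$. We obtain an acyclic submodule
$J\subset\M_Y\oplus Z$ containing $\m_{\M_Y}^{c+1}$. The space $W$ is of
finite type and lies in positive degrees. Thus $P'=(\M_Y\oplus Z)/J$ is
nonnegatively graded and of finite type, and $P=P'/\tr_nP'$ is
finite-dimensional and concentrated in degrees $0,\dots,n$. The map
$\M_Y\to P$ is a quasi-isomorphism that kills $\m_{\M_Y}^{c+1}$.

Put $B=\M_Y/\tr_{n+1}\M_Y$. For degree reasons $P$ is a $B$-module. Let
$Z_Y$ have one cone generator for each vector of a homogeneous basis of
$P$. The resulting map $B\oplus Z_Y\to P$ is a surjective
quasi-isomorphism, and its kernel is the required submodule.
\end{proof}

We fix $B$, $c$, and $Z_Y$ until the end of Section~\ref{sec:exact}. We
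also fix a nonzero element $e$ of the highest degree in $B$, and put
$k=|e|$. Then
\begin{equation}\label{eq:e}
 de=0,\qquad eB^+=0,\qquad B^+=B^{\geq2},\qquad k\geq2.
\end{equation}

\section{Elliptic algebras containing a prescribed module}\label{sec:extension}
The construction of this section will be used twice. Its input consists of
an elliptic weighted minimal algebra $\OO$ with weights in $\Gamma_0$, a
nonzero cocycle $\tau\in\m_\OO$, an integer $p\geq2$, and a finite set
$\Sigma$ of symbols.

Introduce a symbol $a$ of degree $-|\tau|$, whose weight is independent of
$\Gamma_0$ and has height one. Let $t$ and $b$ have weight $[a]+[\tau]$
and degrees $0$ and $-1$. Each $\sigma\in\Sigma$ is given a degree and a
weight in $[a]+\Gamma_0$ of positive height. The prescribed $\OO$-module is
\begin{equation}\label{eq:L}
 L=\OO a\oplus\OO b\oplus\OO t\oplus\bigoplus_{\sigma\in\Sigma}C(\sigma),
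 \qquad da=dt=0,\quad db=t+\tau a.
\end{equation}
Replacing $t$ by $db$ shows that
$L=\OO a\oplus C(b)\oplus\bigoplus_\sigma C(\sigma)$ as differential
modules.

\subsection{The algebra}
Let $\Sph=\Lambda(a)$ if $|a|$ is odd, and let $\Sph=\Lambda(a,a')$ with
$da'=a^2$ if $|a|$ is even. Let $x$ be a closed generator of degree zero
and weight $[t]/p$, and identify $t$ with $x^p$.

Each $\sigma$ will be a product of odd generators. Put $j_\sigma=2$ if
$|\sigma|$ is even and $j_\sigma=3$ if it is odd, and let
$(m_1,m_2,m_3)=(2,3,2)$. For $1\leq i\leq j_\sigma$, introduce a closed
even generator $u_{\sigma,i}$ and an odd generator $v_{\sigma,i}$, with
\[
 |u_{\sigma,2}|=-|u_{\sigma,1}|=|\sigma|+j_\sigma,\qquad
 |u_{\sigma,3}|=0,\qquad
 [v_{\sigma,i}]=m_i[u_{\sigma,i}]=\frac{[\sigma]}{j_\sigma}+\epsilon_{\sigma,i}.
\]
The $\epsilon_{\sigma,i}$ are new weights of height zero, subject only to
the relations $\sum_i\epsilon_{\sigma,i}=0$. Define
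\[
 \N=\N(\OO,\tau,\Sigma,p)=\OO\otimes\Sph\otimes\Lambda(x,b)\otimes
 \bigotimes_{\sigma,i}\Lambda(u_{\sigma,i},v_{\sigma,i}),
\]
with
\[
 db=x^p+\tau a,\qquad dv_{\sigma,i}=u_{\sigma,i}^{m_i}.
\]
This is a weighted minimal algebra. The product $\prod_iv_{\sigma,i}$ has
the degree and weight of $\sigma$, and we identify it with $\sigma$. Then
$L$ is an $\OO$-submodule of $\N$.

Let $\Pi=x^{p-1}\prod_{\sigma,i}u_{\sigma,i}^{m_i-1}$, and let $\kappa$ be
the length of $\Pi$. Let $\R\subset\N$ be the subalgebra generated by
$\OO$, $\Sph$, $t$, $b$, and all $v_{\sigma,i}$ and $dv_{\sigma,i}$. As
complexes,
\begin{equation}\label{eq:split}
 \N=\bigoplus_{\mu\mid\Pi}\mu\R,\qquad\R=\OO\otimes U,\qquad
 U=\Sph\otimes\Lambda(b,db)\otimes
 \bigotimes_{\sigma,i}\Lambda(v_{\sigma,i},dv_{\sigma,i}),
\end{equation}
where $\mu$ runs over the monomials dividing $\Pi$. The cohomology of $U$
has basis $1,a$. Hence $\N$ is elliptic. Moreover, $t$ is cohomologous to
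$-\tau a$, so
\begin{equation}\label{eq:cup}
 \Pi x^p\text{ is not exact in }\N\text{ if }\tau\text{ is not exact in }\OO.
\end{equation}

\subsection{From ideals to submodules}
Let $T_\sigma$ be the span of the products $\prod_iv'_i$ in which each
$v'_i$ is $v_{\sigma,i}$ or $dv_{\sigma,i}$. It is an acyclic complex of
weight $[\sigma]$, concentrated in degrees $|\sigma|,\dots,|\sigma|+j_\sigma$.
We enlarge $L$ to
\begin{equation}\label{eq:Lhat}
 \Lh=\OO a\oplus\OO b\oplus\OO t\oplus\bigoplus_\sigma\OO\otimes T_\sigma
 =\OO a\oplus C(b)\oplus\bigoplus_\sigma\OO\otimes T_\sigma.
\end{equation}

\begin{proposition}\label{prop:restrict}
If $J$ is an acyclic ideal of $\N$, then $\Jh=\{l\in\Lh:\Pi l\in J\}$ is an
acyclic $\OO$-submodule of $\Lh$.
\end{proposition}
\begin{proof}
Since $J$ is weighted, it suffices to show that $\Pi\Lh$ is the whole part
of $\N$ with weights in $[\Pi]+[a]+\Gamma_0$. Consider a monomial. Count
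$a'$ as two factors $a$, count $b$ as $p$ factors $x$, and count
$v_{\sigma,i}$ as $m_i$ factors $u_{\sigma,i}$. Write the resulting
exponents of $a$, $x$, and $u_{\sigma,i}$ as
\[
 n_a,\qquad p-1+pn_x,\qquad m_i-1+m_in_{\sigma,i}.
\]
The rational numbers $n_x$ and $n_{\sigma,i}$ are greater than $-1$.
Modulo $\Gamma_0$, the weight of the monomial is
\[
 [\Pi]+(n_a+n_x)[a]+\sum_{\sigma,i}n_{\sigma,i}
 \Bigl(\frac{[a]}{j_\sigma}+\epsilon_{\sigma,i}\Bigr).
\]
Suppose that this equals $[\Pi]+[a]$. Then $n_{\sigma,i}=n_\sigma$ is
independent of $i$. It lies in $\frac12\Z\cap\frac13\Z=\Z$, so it is a
nonnegative integer. The equation $n_a+n_x+\sum_\sigma n_\sigma=1$ shows
that $n_x$ is also a nonnegative integer. Exactly one of these integers is
one and the others are zero. The possible cases give the monomials of
$\Pi\OO a$, of $\Pi(\OO b\oplus\OO t)$, and of $\Pi(\OO\otimes T_\sigma)$.
\end{proof}

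\subsection{From submodules to ideals}
\begin{proposition}\label{prop:extend}
Let $I\subset\OO\otimes B$ be an acyclic ideal with no nonzero element of
weight zero, and let $J\subset L\otimes B$ be an acyclic
$\OO\otimes B$-submodule. Suppose that
\[
 \m_{\OO\otimes B}^{n_0+1}\subset I,\qquad I\cdot(L\otimes B)\subset J,
 \qquad\m_{\OO\otimes B}^{n_1+1}\,t\subset J.
\]
Then $\hw(\N;B)\leq\kappa+\max\{n_0+9,\ p+n_1\}$.
\end{proposition}
\begin{proof}
Call the coefficient of $[a]$ in a weight, modulo $\Gamma_0$ and the
$\epsilon_{\sigma,i}$, its $a$-weight. The algebra $\OO\otimes B$ has
$a$-weight zero. The elements $a,b,t$ have $a$-weight one, $a'$ has
$a$-weight two, and $v_{\sigma,i}$ has $a$-weight $1/j_\sigma$. Let
$\R'$ be the part of $\R$ of $a$-weight greater than one. It is an ideal,
and it is acyclic by \eqref{eq:split}. Put
\[
 \widetilde J=(I\otimes U)+J+(\R'\otimes B)\subset\R\otimes B.
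\]
The generators of positive $a$-weight carry $J$ into $\R'\otimes B$, so
$\widetilde J$ is an ideal. It agrees with the acyclic complex $I\otimes U$
in $a$-weights less than one, and with $\R'\otimes B$ in $a$-weights
greater than one. In $a$-weight one, it is the sum of two acyclic complexes
whose intersection is $I\cdot(L\otimes B)$. This intersection is the
tensor product of $I$ with the span of $a,b,db$ and the $\sigma,d\sigma$,
so it too is acyclic. Thus $\widetilde J$ is acyclic, and
$\bigoplus_{\mu\mid\Pi}\mu\widetilde J$ is an acyclic ideal of
$\N\otimes B$ with no nonzero element of weight zero.

Consider a product $\mu\gamma\alpha$ outside this ideal, where
$\mu\mid\Pi$, $\alpha\in\m_{\OO\otimes B}^{\,n}$, and $\gamma$ is a monomial
in $a,a',b,t,v_{\sigma,i},dv_{\sigma,i}$. Then $n\leq n_0$, and $\gamma$
has $a$-weight at most one. If $\gamma=t$, its length in $\N$ is $p$, and
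$n\leq n_1$. Otherwise $\gamma$ has at most three factors, each of length
at most three in $\N$. The bound follows.
\end{proof}

\section{The module and its product with the second factor}\label{sec:module}
Fix an even integer $r\geq k+4$. In this section and the next, the index
$i$ runs over $0,\dots,r$ and the index $j$ over $1,\dots,r$.

\subsection{The base algebra}
Let $\Gamma_0$ have basis $[f],[y_i],[s_i],\vartheta$, and put
$\bs=[s_1]+\dots+[s_r]$. Give $\vartheta$ height two and the other basis
vectors height one. Let $\OO'$ be the free algebra on the following
generators; the last column is explained below.
\begin{center}
\begin{tabular}{lccc}
\toprule
generator&weight&degree&level\\
\midrule
$f$&$[f]$&$0$&$0$\\
$y_i$&$[y_i]$&$0$&$0$\\
$s_i$&$[s_i]$&$1$&$0$\\
$\theta_j$&$\vartheta-[y_j]$&$1$&$0$\\
$w$&$\bs-[f]$&$r$&$0$\\
$z_i$&$[s_i]+[y_i]$&$0$&$-1$\\
$\beta$&$\bs$&$r-1$&$-1$\\
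\bottomrule
\end{tabular}
\end{center}
All heights are positive. The only nonzero differentials are
\[
 dz_i=s_iy_i,\qquad d\beta=fw-s_1\cdots s_r.
\]

Put $K=4r+4$. Let $\OO$ be obtained from $\OO'$ by adjoining odd
generators $f'$, $w'$, and $z'_{i,n}$ for $0\leq n\leq K$, with
\[
 df'=f^K,\qquad dw'=w^K,\qquad
 dz'_{i,n}=y_i^{K-n}z_i^n+n\,s_iz'_{i,n-1}.
\]
The last formula, with exponent three in place of $K$, is the pattern of
Parent's model \cite{ParentSphere}. The differentials of its two terms are
$\pm n\,s_iy_i^{K-n+1}z_i^{n-1}$, with opposite signs, so $d^2=0$.

A simply connected, finitely generated minimal Sullivan algebra is elliptic
when its associated pure algebra has finite-dimensional cohomology
\cite{Halperin}, \cite[Proposition~32.4]{FHT}. Here the pure differentials
include $f^K$, $w^K$, $y_i^K$, and $z_i^K$. Applying the criterion to any
regrading, we see that $\OO$ is elliptic. Every new generator has height
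at least $K$, so
\begin{equation}\label{eq:low}
 \OO=\OO'\quad\text{in heights at most }4r+3.
\end{equation}

\subsection{The cone generators}
We use the module \eqref{eq:L} for the cocycle
\[
 \tau=s_0\rho,\qquad\rho=w\sum_j\theta_jy_j.
\]
Thus $|a|=-r-2$ and $[t]=[a]+[s_0]+\bs+\vartheta-[f]$. Let $\lambda_1$ be
the linear form that takes the value $1$ on each $[s_i]$ and on
$\vartheta$, the value $0$ on $[f]$ and each $[y_i]$, and the value $-r-2$
on $[a]$. The \emph{level} of an element $\alpha$ is
$|\alpha|-\lambda_1([\alpha])$. It is additive, and $d$ raises it by one.
The elements $a$ and $t$ have level $0$, and $b$ has level $-1$.

Let $F$ run over the nonempty subsets of $\{1,\dots,r\}$, and let $e'$ run
over a homogeneous basis of $B^+$. The set $\Sigma$ consists of the
following symbols, whose degrees are determined by their weights and
levels.
\begin{center}
\begin{tabular}{lcc}
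\toprule
symbol&weight&level\\
\midrule
$\zeta$&$[a]+\bs+\vartheta$&$-2$\\
$\eta_1$&$[t]+[f]$&$-2-k$\\
$\eta_2$&$[t]+[y_0]$&$-2-k$\\
$\eta_3$&$[t]+[f]+[y_0]$&$-3-k$\\
$\zeta_{F,e'}$&$[a]+\bs+\sum_{j\in F}[y_j]$&$|e'|-1-\#F$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proposition}\label{prop:product}
There is an acyclic $\OO\otimes B$-submodule of $L\otimes B$ containing
$ft$ and $y_0t$.
\end{proposition}

We prove this in the next three subsections. Until the last of them, all
modules and cones are over $\OO$. Put $L_0=\OO a\oplus C(b)\oplus C(\zeta)$.

\subsection{Two maps from Koszul complexes}
In $\K(y_1,\dots,y_r)$, each element $z_j+s_j\xi_j$ is a cocycle of degree
zero. Put
\[
 \Theta=\pm\prod_j(z_j+s_j\xi_j)+d(\beta\xi_1\cdots\xi_r),
\]
with the sign chosen so that the first term has top coefficient
$s_1\cdots s_r$. Then $\Theta$ is a cocycle, and
$\int\Theta=s_1\cdots s_r+d\beta=fw$. The formula
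$\psi_1(\alpha)=(\int\alpha\Theta)\,a$ defines a chain map
\[
 \psi_1:\K(y_1,\dots,y_r)\longrightarrow\OO a,\qquad\psi_1(1)=fwa,
\]
of even degree. Write $\psi_1(\xi_j)=g_ja$, so that $dg_j=fwy_j$.

The element $fwa$ has zero annihilator, so Lemma~\ref{lem:cone} applies.
It gives auxiliary cones $Z_1=\bigoplus_FC(\zeta_F)$, where $\zeta_F$ has
weight $[a]+\bs+\sum_{j\in F}[y_j]$ and level $-1-\#F$, and an acyclic
submodule
\begin{equation}\label{eq:J1}
 J_1\subset\OO a\oplus Z_1,\qquad g_ja+d\zeta_{\{j\}}\in J_1.
\end{equation}
The module $Z_1$ is not part of $L$; the symbols $\zeta_{F,e'}$ are shifted
copies of its generators.

Next define elements of $L_0$ by
\begin{equation}\label{eq:primitives}
 G=-\sum_j\theta_jg_ja-d\zeta,\qquad
 \pi_1=fb+s_0G,\qquad\pi_2=y_0b-z_0\rho a.
\end{equation}
From $db=t+s_0\rho a$ and $dz_0=s_0y_0$, we obtain
\[
 dG=f\rho a,\qquad d\pi_1=ft,\qquad d\pi_2=y_0t,\qquad
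 y_0\pi_1-f\pi_2=d(z_0G).
\]
Let $\K(f,y_0)=\OO\otimes\Lambda(\xi,\xi')$, with $d\xi=f$ and
$d\xi'=y_0$. These identities say that
\[
 \psi_2(1)=t,\qquad\psi_2(\xi)=\pi_1,\qquad\psi_2(\xi')=\pi_2,\qquad
 \psi_2(\xi\xi')=-z_0G
\]
defines a chain map $\psi_2:\K(f,y_0)\to L_0$. Let $Q\subset L_0$ be the
image under $\psi_2$ of the kernel of $\K(f,y_0)\to\OO/(f,y_0)$. It is the
differential submodule generated by $\pi_1$, $\pi_2$, and $z_0G$.

\subsection{An acyclic submodule containing the primitives}
\begin{lemma}\label{lem:J2}
There is an acyclic submodule $J_2\subset L_0\oplus Z_1$ containing $Q$.
\end{lemma}
\begin{proof}
Put $\zeta'=\zeta+\sum_j\theta_j\zeta_{\{j\}}$. The cone $C(\zeta')$
projects isomorphically onto $C(\zeta)$. Hence
$J_1'=J_1\oplus C(\zeta')$ is an acyclic submodule of
$\OO a\oplus C(\zeta)\oplus Z_1$. By \eqref{eq:J1}, it contains
\[
 G=-\sum_j\theta_j\bigl(g_ja+d\zeta_{\{j\}}\bigr)-d\zeta',
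\]
and therefore also $dG=f\rho a$.

Write $(L_0\oplus Z_1)/J_1'=P\oplus C(b)$, where
$P=(\OO a\oplus C(\zeta)\oplus Z_1)/J_1'$. In this quotient
\[
 z_0G=0,\qquad f\rho a=0,\qquad\pi_1=fb,\qquad\pi_2=y_0b-z_0\rho a.
\]
Let $E=\OO\pi_1+\OO\pi_2$, a graded submodule of $P\oplus\OO b$ that is not
closed under $d$. An element of $E$ has the form
\[
 (\alpha_1f+\alpha_2y_0)b-\alpha_2z_0\rho a.
\]
If its coefficient of $b$ vanishes, then $f$ divides $\alpha_2$, since $f$
and $y_0$ are distinct polynomial generators. The element is then zero.

For $l\in E$, the coefficient of $db$ in $dl$ is, up to sign, the
coefficient of $b$ in $l$. It follows that $d$ is injective on $E$ and that
$E\cap dE=0$. Thus $E\oplus dE$ is acyclic, and it is a submodule by the
Leibniz rule. Its preimage $J_2$ in $L_0\oplus Z_1$ is acyclic and contains
$\pi_1$, $\pi_2$, and $z_0G$.
\end{proof}

\subsection{The correction by a top element of the second factor}
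\begin{proof}[Proof of Proposition~\ref{prop:product}]
Write $L=L_0\oplus Z_2\oplus Z_3$, where $Z_2$ is the sum of the cones on
$\eta_1,\eta_2,\eta_3$ and $Z_3$ is the sum of the cones on the
$\zeta_{F,e'}$. The assignment $\zeta_{F,e'}\mapsto\zeta_F\otimes e'$
defines a surjection $Z_3\otimes B\to Z_1\otimes B^+$ of acyclic
$\OO\otimes B$-modules. Hence
\[
 L\otimes B\longrightarrow
 L^\sharp=\bigl((L_0\oplus Z_2)\otimes B\bigr)\oplus(Z_1\otimes B^+)
\]
is a surjection with acyclic kernel. It suffices to find the required
submodule in $L^\sharp$.

Since $de=0$, the $\OO$-module $Z_2\otimes e$ is the sum of the cones on
$\eta_1e$, $\eta_2e$, and $\eta_3e$. These elements have levels $-2$, $-2$,
and $-3$. They have exactly the degrees and weights that
Lemma~\ref{lem:cone} requires for $\psi_2$. We obtain an acyclic
$\OO$-submodule
\[
 J_0\subset(Q\otimes1)\oplus(Z_2\otimes e),\qquad
 J_0\cap(L_0\otimes1)=(f,y_0)t.
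\]

The $\OO\otimes B$-submodule $J_2\otimes B^+$ of $L^\sharp$ is acyclic by
the Künneth theorem. Its elements have no component in $Z_2\otimes B$. An
element of $J_0$ with that property lies in $L_0\otimes1$, so
$J_0\cap(J_2\otimes B^+)=0$. Finally, $eB^+=0$ and Lemma~\ref{lem:J2} give
\[
 B^+J_0\subset Q\otimes B^+\subset J_2\otimes B^+.
\]
Therefore $J_0\oplus(J_2\otimes B^+)$ is an acyclic
$\OO\otimes B$-submodule of $L^\sharp$ containing $ft$ and $y_0t$.
\end{proof}

\section{The obstruction in the factor}\label{sec:obstruction}
We keep the data of Section~\ref{sec:module}, and let $\Lh$ be the module
\eqref{eq:Lhat}.

\begin{proposition}\label{prop:obstruction}
No acyclic $\OO$-submodule of $\Lh$ contains both $ft$ and $y_0t$.
\end{proposition}

\subsection{Monomials and nonexact cocycles}
A monomial of $\Lh$ has the form $\alpha\gamma$, where $\alpha$ is a
monomial of $\OO$ and $\gamma$ is $a$, $b$, $t$, or a basis element of some
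$T_\sigma$. Each $\gamma$ has height at least one. We shall list monomials
only in heights at most $4r+4$, where $\alpha\in\OO'$ by \eqref{eq:low}.

Coordinates of weights refer to the basis $[a],[f],[y_i],[s_i],\vartheta$.
The $s_i$-, $y_0$-, and $\vartheta$-coordinates of all generators of
$\OO'$ are nonnegative, and only $w$ has a negative $f$-coordinate. The
table of $\Sigma$ and \eqref{eq:e} give three further facts.
\begin{enumerate}
\item[(A)] Every $\gamma\neq a$ has $s_j$-coordinate one for
$1\leq j\leq r$. If $\alpha\gamma$ has the same property, then $\alpha$
involves none of $w,\beta,s_1,\dots,s_r,z_1,\dots,z_r$.
\item[(B)] Every $\gamma$ has level at least $\min\{-3-k,\ 1-r\}=1-r$.
\item[(C)] The complexes $T_{\eta_1}$ and $T_{\eta_2}$ lie in levels at
most $-2$.
\end{enumerate}
For (C), note that $\eta_1$ and $\eta_2$ have degree $-2-k$. The top level
is $-k$ if $k$ is even, and $1-k$ if $k$ is odd; in the second case
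$k\geq3$.

\begin{lemma}\label{lem:nonexact}
The cocycles
\[
 \phi=s_0z_0\,\theta_1\cdots\theta_r\,fwa,\qquad
 \Omega=s_1\cdots s_r\,s_0z_0\,\theta_1\cdots\theta_r\,z_1\cdots z_r\,a
\]
are not exact in $\Lh$.
\end{lemma}
\begin{proof}
Both elements are closed because $s_i^2=0$. The module $\OO a$ is a direct
summand of $\Lh$, and the coefficients of $a$ have heights $2r+3$ and
$4r+3$. It therefore suffices to show that these coefficients are not exact
in $\OO'$. Define a parity-preserving algebra map
$\chi:\OO'\to\Lambda(s_i,\theta_j,z_i)$ that fixes the listed generators
and satisfies
\[
 \chi(f)=1,\qquad\chi(w)=s_1\cdots s_r,\qquad\chi(y_i)=\chi(\beta)=0.
\]
Then $\chi d$ vanishes on the generators, and hence on $\OO'$. Neither
coefficient is killed by $\chi$.
\end{proof}

\subsection{The first stage}
\begin{lemma}\label{lem:first}
If an acyclic submodule $J\subset\Lh$ contains $ft$ and $y_0t$, then it
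contains $y_j\phi$ for $1\leq j\leq r$.
\end{lemma}
\begin{proof}
Choose primitives $\pi_1',\pi_2'\in J$ of $ft$ and $y_0t$. Both have level
$-1$.

The weight of $\pi_1'$ is $[a]+[s_0]+\bs+\vartheta$. Let $\alpha\gamma$ be a
monomial of this weight with $\alpha$ not divisible by $s_0$. The
$y_0$-coordinate is zero, so $z_0$ does not occur, and $\gamma$ belongs to
neither $T_{\eta_2}$ nor $T_{\eta_3}$. The $s_0$-coordinate must come from
$\gamma$. Thus either $\gamma\in\{b,t\}$ and $\alpha=f$, or
$\gamma\in T_{\eta_1}$ and $\alpha=1$. By (C), only $fb$ has level $-1$.
The submodule $s_0\Lh$ is closed under $d$, and $d(fb)\equiv ft$ modulo it.
Hence
\begin{equation}\label{eq:first}
 \pi_1'\in fb+s_0\Lh.
\end{equation}

The weight of $\pi_2'$ is $[a]+[s_0]+[y_0]+\bs+\vartheta-[f]$. Let
$\alpha\gamma$ be a monomial of this weight. If $\gamma\neq a$, then $w$
does not occur, by (A), so $\gamma$ has negative $f$-coordinate. Thus either
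$\gamma\in\{b,t\}$ and $\alpha=y_0$, or $\gamma\in T_{\eta_2}$ and
$\alpha=1$. By (C), only $y_0b$ has level $-1$. If $\gamma=a$, then
$\alpha$ contains $w$ and exactly one $\theta_j$. Its remaining factor has
weight $[s_0]+[y_0]+[y_j]$, and so is $z_0y_j$ or $s_0y_0y_j$. The part of
level $-1$ in this weight therefore has basis
\[
 y_0b,\qquad z_0w\theta_jy_ja\quad(1\leq j\leq r).
\]
The differentials $y_0t+s_0y_0\rho a$ and $s_0y_0w\theta_jy_ja$ are
linearly independent. The primitive is unique, and $\pi_2'$ is the element
$\pi_2=y_0b-z_0\rho a$ of \eqref{eq:primitives}.

By \eqref{eq:first}, $J$ contains
\[
 s_0(y_0\pi_1'-f\pi_2')=s_0z_0f\rho a=s_0z_0fw\sum_j\theta_jy_ja.
\]
Multiplication by $\prod_{n\neq j}\theta_n$ gives $\pm y_j\phi$.
\end{proof}

\subsection{The second stage}
\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Suppose that $J$ is such a submodule. We work in the Koszul complex
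$\Lh\otimes\Lambda(\xi_1,\dots,\xi_r)$, with $d\xi_j=y_j$. By
Lemma~\ref{lem:first},
\[
 d(\phi\,\xi_1\cdots\xi_r)\in J\otimes\Lambda^{<r}(\xi_1,\dots,\xi_r).
\]
The complex on the right is acyclic: its filtration by the number of
letters $\xi_j$ has quotients that are sums of shifted copies of $J$. It
therefore contains an element $\Theta_1$ such that
$\Xi=\phi\,\xi_1\cdots\xi_r-\Theta_1$ is a cocycle.

Since $\int\Xi=\phi$, Lemma~\ref{lem:nonexact} shows that $\Xi$ is not
exact. Its image under the quasi-isomorphism \eqref{eq:koszul} is therefore
nonzero. In particular, the term $\phi_0$ of $\Xi$ that involves no $\xi_j$
is nonzero. It belongs to $J$. The element $\phi$ and each $\xi_j$ have
level $-1$, so $\phi_0$ has level $-1-r$ and weight
\[
 [\phi]+\sum_j[y_j]=[a]+2[s_0]+[y_0]+\bs+r\vartheta.
\]

Let $\alpha\gamma$ be a monomial with this weight and level. It contains
$z_0$ at most once, because of the $y_0$-coordinate. If $\gamma\neq a$,
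then $\alpha$ has level at least $-1$ by (A), and $\alpha\gamma$ has level
at least $-r$ by (B). This is impossible, so $\gamma=a$. Each
$s_j$-coordinate is one. If $\beta$ occurred, none of $z_1,\dots,z_r$ could
occur, and the level would be at least $-2$. Thus $\beta$ is absent, each
$z_i$ occurs at most once, and the level forces all of $z_0,\dots,z_r$ to
occur. The $\vartheta$-coordinate forces all $\theta_j$ to occur, and the
remaining factor has weight $[s_0]$. Consequently $\phi_0$ is a nonzero
multiple of
\[
 s_0z_0\,\theta_1\cdots\theta_r\,z_1\cdots z_r\,a.
\]
Multiplying by $s_1\cdots s_r$ gives $\Omega\in J$. Since $J$ is acyclic,
$\Omega$ is exact, contrary to Lemma~\ref{lem:nonexact}.
\end{proof}

\section{An arbitrarily large decrease}\label{sec:drop}
We now give $f$ and $y_0$ large word length, and $t$ a still larger one.

\begin{proposition}\label{prop:drop}
For every integer $N$ there is an elliptic weighted minimal algebra $\M_0$,
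with $H(\M_0)\neq\Q$, such that
\[
 \hw(\M_0)\geq\hw(\M_0;B)+N.
\]
The number of generators of $\M_0$ does not depend on $N$.
\end{proposition}
\begin{proof}
Use the data of Section~\ref{sec:module}. Choose $\nu$ such that $H(\OO)$
and $H(L)$ lie in heights at most $\nu$. Put $I=\OO_{>\nu}\otimes B$, and
let $J$ be the sum of $(L\otimes B)_{>\nu}$ and the submodule of
Proposition~\ref{prop:product}. Both are acyclic, and $J$ contains
$I\cdot(L\otimes B)$, $ft$, and $y_0t$. Fix an integer $A\geq1$ with
$\m_{\OO\otimes B}^{A+1}\subset I$.

For $q\geq2$, let $\OO_q$ be obtained from $\OO$ by replacing the
generators $f$ and $y_0$ by closed generators $x_1$ and $x_2$ of degree
zero, with $f=x_1^q$ and $y_0=x_2^q$. Their weights are $[f]/q$ and
$[y_0]/q$. As a complex,
\[
 \OO_q=\bigoplus_{0\leq i_1,i_2<q}x_1^{i_1}x_2^{i_2}\OO,
\]
so $\OO_q$ is an elliptic weighted minimal algebra. Put
\[
 p=qA+9,\qquad\M_0=\N(\OO_q,\tau,\Sigma,p).
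\]
Its number of generators is independent of $q$, and $x$ is a nonexact
cocycle. The modules \eqref{eq:L} and \eqref{eq:Lhat} over $\OO_q$ are the
direct sums of the complexes $x_1^{i_1}x_2^{i_2}L$ and
$x_1^{i_1}x_2^{i_2}\Lh$.

\emph{Upper bound for the product.}
The extensions $\bigoplus x_1^{i_1}x_2^{i_2}I$ and
$\bigoplus x_1^{i_1}x_2^{i_2}J$ are acyclic. Consider
$x_1^{i_1}x_2^{i_2}\alpha$, where $\alpha$ is a product of generators of
$\OO$ and elements of $B^+$. If it is not in the extension of $I$, then
$\alpha$ has at most $A$ factors, each of length at most $q$ in
$\OO_q\otimes B$. If its product with $t$ is not in the extension of $J$,
then $\alpha$ has at most $A$ factors, and none of them is $f$ or $y_0$.
Proposition~\ref{prop:extend} therefore applies with
$n_0=2q-2+qA$ and $n_1=2q-2+A$. By the choice of $p$,
\begin{equation}\label{eq:drop-upper}
 \hw(\M_0;B)\leq\kappa+p+2q-2+A.
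\end{equation}

\emph{Lower bound for the factor.}
The monomials $\Pi(x_1x_2)^{q-1}ft$ and $\Pi(x_1x_2)^{q-1}y_0t$ have length
$\kappa+p+3q-2$ in $\M_0$. Suppose that both lie in an acyclic ideal
$J'$. Proposition~\ref{prop:restrict} gives an acyclic submodule of
$\bigoplus x_1^{i_1}x_2^{i_2}\Lh$. The $f$- and $y_0$-coordinates of all
weights of $\Lh$ are integers, so distinct summands have no weight in
common. It follows that
\[
 \{l\in\Lh:\Pi(x_1x_2)^{q-1}l\in J'\}
\]
is an acyclic $\OO$-submodule of $\Lh$. It contains $ft$ and $y_0t$,
contrary to Proposition~\ref{prop:obstruction}. Thus
\begin{equation}\label{eq:drop-lower}
 \hw(\M_0)\geq\kappa+p+3q-2.
\end{equation}
The bounds \eqref{eq:drop-upper} and \eqref{eq:drop-lower} differ by
$q-A$, and $A$ is independent of $q$. Take $q\geq A+N$.
\end{proof}

\section{Exact values and smooth realization}\label{sec:exact}
Fix $\delta\geq0$, and take $\M_0$ from Proposition~\ref{prop:drop} with
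$N=\delta+8$. Put
\[
 h=\hw(\M_0),\qquad h'=\hw(\M_0;B),\qquad p=h+1-\delta\geq h'+9.
\]
We do not need to know $h$ or $h'$ explicitly.

\subsection{A root of a top class}
Choose a nonexact cocycle $\omega\in\M_0$ of the greatest possible height.
It lies in $\m_{\M_0}$, because $H(\M_0)\neq\Q$. We apply
Section~\ref{sec:extension} a second time, with $\OO=\M_0$ and
$\tau=\omega$. From now on, $a,b,t,x,L,\Lh,\R,\Pi,\kappa$ refer to this
second application. The new set $\Sigma$ has one symbol for each cone
generator of the module $Z_Y$ in Lemma~\ref{lem:Y}, with the same degree
and with weight $[t]$. Put
\[
 \N=\N(\M_0,\omega,\Sigma,p).
\]
By \eqref{eq:cup}, $\Pi x^p$ is a nonexact product of $\kappa+p$ cocycles.

\begin{proposition}\label{prop:exact}
One has $\hw(\N)=\kappa+p+\delta$ and $\hw(\N;B)\leq\kappa+p+c$.
\end{proposition}
\begin{proof}
\emph{Upper bound for the product.}
Let $I\subset\M_0\otimes B$ be an acyclic ideal, with no nonzero element of
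weight zero, that contains $\m_{\M_0\otimes B}^{h'+1}$. Since $|t|=0$, the
$B$-submodule of $L\otimes B$ generated by $t$ and all $\sigma,d\sigma$ is
isomorphic to $B\oplus Z_Y$. By Lemma~\ref{lem:Y}, it has an acyclic
$B$-submodule $J_t$ containing $(B^+)^{c+1}t$. Put
\[
 J=I\cdot(L\otimes B)+J_t+(L\otimes B)_{>\|t\|}.
\]
The ideal $\m_{\M_0}$ carries $t$ and $J_t$ into the last term. Hence $J$ is
an $\M_0\otimes B$-submodule, and it contains
$\m_{\M_0\otimes B}^{c+1}\,t$.

The cohomology of $L$ is $H(\M_0)a$, which lies in heights at most
$\|\omega\|+1=\|t\|$. Thus $J$ is acyclic in heights greater than $\|t\|$.
The elements $b,t,\sigma$ have height $\|t\|$, and $I$ lies in positive
heights. In the remaining heights, $J$ therefore agrees with the acyclic
complex $Ia\oplus J_t$. Proposition~\ref{prop:extend} gives
\[
 \hw(\N;B)\leq\kappa+\max\{h'+9,\ p+c\}=\kappa+p+c.
\]

\emph{Upper bound for the factor.}
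Choose an acyclic ideal $I\subset\M_0$ containing $\m_{\M_0}^{h+1}$ and
$(\M_0)_{>\|\omega\|}$. By \eqref{eq:split}, there is a surjective
quasi-isomorphism
\[
 \R\longrightarrow(\M_0/I)\otimes\Lambda(a)/(a^2)
\]
that sends $t$ to $-\omega a$ and kills $b$, $a'$, and all
$v_{\sigma,i},dv_{\sigma,i}$. It also kills $t\,\m_\R$, because
$\omega\,\m_{\M_0}\subset I$ and $a^2$ maps to zero. A monomial of $\R$
with nonzero image is thus either $t$ or a product of at most $h+1$
generators from $\M_0$ and $a$. The ideal of $\N$ generated by the kernel
is acyclic by \eqref{eq:split}. Hence
\[
 \hw(\N)\leq\kappa+\max\{p,\ h+1\}=\kappa+h+1=\kappa+p+\delta.
\]

\emph{Lower bound for the factor.}
Let $J$ be an acyclic ideal of $\N$ containing $\m_\N^{n+1}$. Since
$\Pi x^p\notin J$, we have $n\geq\kappa+p$. With $\Jh$ as in
Proposition~\ref{prop:restrict}, the ideal
\[
 I=\{\alpha\in\M_0:\alpha a\in\Jh\}
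\]
contains $\m_{\M_0}^{n-\kappa}$. In heights less than $\|t\|$ one has
$\Lh=\M_0a$, so $I$ is acyclic in heights less than $\|\omega\|$. Every
cocycle of $I$ is exact in $\M_0$, because $\Jh$ is acyclic and $\M_0a$ is
a direct summand of $\Lh$.

In each weight of height $\|\omega\|$, choose cocycles representing a basis
of $H(I)$, and adjoin to $I$ one primitive of each. This makes the complex
acyclic in those weights. Then add $(\M_0)_{>\|\omega\|}$. The result is
acyclic, and it is an ideal because $\m_{\M_0}$ raises height. It contains
$\m_{\M_0}^{n-\kappa}$, so $h\leq n-\kappa-1$. Thus
$n\geq\kappa+h+1=\kappa+p+\delta$.
\end{proof}

\subsection{Realization by a manifold}
Two known results complete the proof. First, the cohomology of a simply
connected elliptic minimal Sullivan algebra satisfies Poincaré duality. Its
formal dimension is the sum of the degrees of the odd generators minus the
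sum of the numbers $|\alpha|-1$ over the even generators $\alpha$
\cite{Halperin}, \cite[Sections~32 and~38]{FHT}. In particular, the formal
dimension has the parity of the number of generators.

Second, suppose that a simply connected rational space of finite type
satisfies Poincaré duality in a formal dimension that is at least five and
not divisible by four. Then it has the rational homotopy type of a simply
connected closed smooth manifold with zero rational Pontryagin classes
\cite[Theorem~13.2]{Sullivan}; see also \cite{Barge}. The same realization
theorem is used in \cite{ParentSphere}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\N$ has an odd number of generators, put $\N'=\N$ and $n=\kappa+p$.
Otherwise put $\N'=\N\otimes\Lambda(o)$ and $n=\kappa+p+1$, where $o$ is a
closed odd generator with a new independent weight of positive height. In
both cases $\N'$ contains a nonexact product of $n$ cocycles from
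$\m_{\N'}$, and
\begin{equation}\label{eq:final}
 \hw(\N')=n+\delta,\qquad\hw(\N';B)\leq n+c.
\end{equation}
In the first case this is Proposition~\ref{prop:exact}. In the second, the
upper bounds follow by tensoring the ideals with $\Lambda(o)$. For the
lower bound, a weighted acyclic ideal $J\subset\N'$ gives the acyclic ideal
$\{\alpha\in\N:\alpha o\in J\}$ of $\N$.

Choose a regrading of $\N'$ as in Lemma~\ref{lem:regrade}, with generators
of degrees as high as desired. Its formal dimension is odd and at least
$2n$, so it is the minimal model of a simply connected closed smooth
manifold $M$ with zero rational Pontryagin classes. This manifold is
rationally elliptic. Lemma~\ref{lem:regrade} and \eqref{eq:final} give
\[
 \hn(M)=n+\delta,\qquad\hn(M\times Y)\leq n+c.
\]
Cup length bounds category from below, so $\cat_0(M)\geq n$. By
\eqref{eq:cat-product} and \eqref{eq:comparison},
\[
 n+c\leq\cat_0(M)+\cat_0(Y)=\cat_0(M\times Y)\leq\hn(M\times Y)\leq n+c.
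\]
All these numbers are equal. In particular $\cat_0(M)=n$ and
$\hn(M)=\cat_0(M)+\delta$.

Finally, $\dim_\Q(\pi_*(M)\otimes\Q)$ is the number of generators of $\N'$.
It exceeds that of $\M_0$ by at most $5+6\,\#\Sigma$. Both the number of
generators of $\M_0$ and $\#\Sigma$ were fixed in terms of $Y$ alone.
\end{proof}

\section{Consequences and further questions}\label{sec:consequences}
The theorem places no condition on the defect of $Y$. Two arbitrary defects
can therefore disappear in one product.

\begin{corollary}\label{cor:two}
For all integers $\delta_1,\delta_2\geq0$, there are simply connected,
rationally elliptic, closed smooth manifolds $M_1,M_2$ with
$\hn(M_i)=\cat_0(M_i)+\delta_i$ and
\[
 \hn(M_1\times M_2)=\hn(M_1)+\hn(M_2)-\delta_1-\delta_2.
\]
\end{corollary}
\begin{proof}
Obtain $M_2$ from Theorem~\ref{thm:main} with $Y=S^2$ and
$\delta=\delta_2$. Then obtain $M_1$ with $Y=M_2$ and $\delta=\delta_1$.
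\end{proof}

By \eqref{eq:comparison}, the product $M\times Y$ of
Theorem~\ref{thm:main} also has equal rational category and rational strong
category, whether or not $Y$ does.

A second factor of sufficiently high connectivity never lowers homology
nilpotency. Hence, for $\delta\geq2$, no single manifold satisfies
Theorem~\ref{thm:main} for all spheres.

\begin{proposition}\label{prop:connected}
Let $X$ and $Y$ be simply connected spaces of finite rational type. If
$H^{>n}(X;\Q)=0$ and $Y$ is rationally $n$-connected, then
$\hn(X\times Y)\geq\hn(X)$.
\end{proposition}
\begin{proof}
Let $J$ be an acyclic ideal of $\M_X\otimes\M_Y$ containing the $(m+1)$st
power of the augmentation ideal. In degrees at most $n$, this algebra
equals $\M_X$. Choose a complement $E$ in $\M_X^n$ to the sum of $J^n$ and
the cocycles. Then
\[
 I=J^{\leq n}\oplus E\oplus\M_X^{>n}
\]
is an ideal of $\M_X$ containing $\m_{\M_X}^{m+1}$. Its cocycles of degree
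at most $n$ lie in $J$ and have primitives there. Its cocycles of higher
degree are exact in $\M_X$, and have primitives in $I$ because
$d(J^n\oplus E)=d(\M_X^n)$. Thus $I$ is acyclic and $\hn(X)\leq m$.
\end{proof}

Our construction leaves several matters unresolved. The manifolds are much
larger than Parent's, so his question about examples with fewer generators
or smaller dimension is not addressed. Their category also grows with
$\delta$. We do not know whether $\hn(X\times S^k)$ can remain bounded
while $\hn(X)$ tends to infinity, or whether $\hn(X\times Y)$ can be
smaller than both $\hn(X)$ and $\hn(Y)$. Finally, Theorem~\ref{thm:main}
realizes the lower end of \eqref{eq:range} for every defect. Can each
intermediate value be realized with the defects of both factors prescribed?

\begin{thebibliography}{99}

\bibitem{Barge}
J.~Barge,
\emph{Structures différentiables sur les types d'homotopie rationnelle simplement connexes},
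Ann. Sci. Éc. Norm. Supér. (4) \textbf{9} (1976), 469--501.

\bibitem{Carrasquel}
J.~G.~Carrasquel-Vera,
\emph{Computations in rational sectional category},
Bull. Belg. Math. Soc. Simon Stevin \textbf{22} (2015), 455--469.

\bibitem{Cornea}
O.~Cornea,
\emph{There is just one rational cone-length},
Trans. Amer. Math. Soc. \textbf{344} (1994), 835--848.

\bibitem{CFL}
O.~Cornea, Y.~Félix, and J.-M.~Lemaire,
\emph{Rational category and cone length of Poincaré complexes},
Topology \textbf{37} (1998), 743--748.

\bibitem{FH}
Y.~Félix and S.~Halperin,
\emph{Rational L.-S. category and its applications},
Trans. Amer. Math. Soc. \textbf{273} (1982), 1--37.

\bibitem{FHL}
Y.~Félix, S.~Halperin, and J.-M.~Lemaire,
\emph{The rational LS category of products and of Poincaré duality complexes},
Topology \textbf{37} (1998), 749--756.

\bibitem{FHT}
Y.~Félix, S.~Halperin, and J.-C.~Thomas,
\emph{Rational Homotopy Theory}, Graduate Texts in Mathematics, vol.~205,
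Springer, New York, 2001.

\bibitem{Ganea}
T.~Ganea,
\emph{Some problems on numerical homotopy invariants},
in \emph{Symposium on Algebraic Topology}, Lecture Notes in Mathematics,
vol.~249, Springer, Berlin, 1971, pp.~23--30.

\bibitem{Halperin}
S.~Halperin,
\emph{Finiteness in the minimal models of Sullivan},
Trans. Amer. Math. Soc. \textbf{230} (1977), 173--199.

\bibitem{Hess}
K.~P.~Hess,
\emph{A proof of Ganea's conjecture for rational spaces},
Topology \textbf{30} (1991), 205--214.

\bibitem{Iwase}
N.~Iwase,
\emph{Ganea's conjecture on Lusternik--Schnirelmann category},
Bull. London Math. Soc. \textbf{30} (1998), 623--634.

\bibitem{Jessup}
B.~Jessup,
\emph{Rational L-S category and a conjecture of Ganea},
J. Pure Appl. Algebra \textbf{65} (1990), 57--67.

\bibitem{ParentMemoir}
P.-E.~Parent,
\emph{Homology nilpotency in rational homotopy theory: Cell attachments,
retractive towers, divergence, and stabilization},
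preprint, 2026, arXiv:2609.02980.

\bibitem{ParentSphere}
P.-E.~Parent,
\emph{A sphere-product counterexample to the additivity of homology nilpotency},
arXiv preprint, November 2026.

\bibitem{Sullivan}
D.~Sullivan,
\emph{Infinitesimal computations in topology},
Publ. Math. IHÉS \textbf{47} (1977), 269--331.

\end{thebibliography}
\end{document}
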